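\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{sbthm}[subsubsection]{Theorem}
\newtheorem{sbprop}[subsubsection]{Proposition}
\newtheorem{sblem}[subsubsection]{Lemma}
\newtheorem{sbcor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{sbpara}[subsubsection]{}

\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\bP}{\mathbf P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ol}{\overline}
\newcommand{\db}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

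\begin{document}

\title{Hodge quotients of fundamental groups, and a Schottky problem for higher Albanese manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the unipotent fundamental groups of hyperbolic curves among the mixed Hodge theoretic quotients of fundamental groups of smooth varieties. Apart from degenerate cases, a quotient is given by a morphism to a curve if and only if its relations have Hodge type $(-1,-1)$. In particular, every non-abelian free quotient is given by such a morphism. We also find an inequality in depth four which shows that some period domains carry no non-degenerate algebraic period map.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A nilpotent Lie algebra with a mixed Hodge structure of negative weights defines a period domain. Kato, Nakayama and Usui \cite{KNU} showed that the higher Albanese manifolds of Hain and Zucker \cite{HZ} are moduli spaces attached to such domains. We ask which of these domains are reached by algebraic varieties.

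We answer this when the Lie algebra has the shape of the fundamental group of a curve. A free pronilpotent Lie algebra of rank at least two, or the Lie algebra of a closed surface of genus at least two, carries an infinite-dimensional family of mixed Hodge structures. Curves give a finite-dimensional part of this family. We prove that this part is all that geometry can dominate, and that each domination is induced by a morphism of varieties. (For closed surfaces, the generators are taken in weight $-1$.) The abelian analogue is false, since every abelian variety is a quotient of a Jacobian. So the result is a non-abelian answer to the Schottky problem.

Section 1 contains the statements and a comparison with earlier work. In Section 2, we study an algebra of functions on the period domain. In Section 3, we use it to construct a curve. In Section 4, we prove a vanishing theorem for the conormal bundle of this curve and deduce the main theorem \ref{main}. In Section 5, we treat the example of two generators in depth four.

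\section{Earlier work and the results of this paper}

\subsection{Hodge quotients and higher Albanese maps}

\begin{sbpara}
Let $X$ be a connected smooth algebraic variety over $\C$ and let $b\in X$. Let $\fp(X,b)$ be the Lie algebra of the unipotent completion of $\pi_1(X,b)$ over $\Q$. It is a projective limit of nilpotent Lie algebras in the category of mixed Hodge structures, or MHS (\cite{Mor}, \cite{Ha}).

A {\it Hodge quotient} of $\fp(X,b)$ is a quotient $\fq$ by a closed ideal which is a sub-MHS. We put
$$H=\fq/[\fq,\fq],\qquad V=F^1H^\vee_\C,\qquad V_0=V\cap W_1.$$
Since $H^\vee\subset H^1(X,\Q)$, the elements of $V$ are logarithmic $1$-forms, and those of $V_0$ are holomorphic on a smooth compactification. We write $H_2(\fq)$ for the continuous homology, that is, the space of minimal relations of $\fq$.

Objects attached to $\fq$ are understood as limits over the quotients $\fq/W_{-r}$. A polynomial function always factors through one of these quotients, and duals are continuous duals.
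\end{sbpara}

\begin{sbpara}\label{alb}
Let $Q=\exp(\fq_\C)$, let $D=Q/F^0Q$, and let $\rho:\pi_1(X,b)\to\exp(\fq)$ be the canonical homomorphism. Its image is Zariski dense. We use the following properties of the higher Albanese map $h:\tilde X\to D$ on the universal covering (\cite{HZ} Sections 4 and 5; see also \cite{KNU} Theorem 5.2.6).

(i) The map $h$ is holomorphic and $\rho$-equivariant, and sends the base point to the origin. It is horizontal, that is, tangent to the left invariant distribution defined by $F^{-1}\fq_\C/F^0\fq_\C$. If $\omega\in V$ is regarded as an additive character of $Q$, then $d(\omega\circ h)=\omega$.

(ii) The map $h$ is functorial in $(X,b)$. A change of base point changes the Hodge filtration by an inner automorphism. Hence the set of Hodge quotients does not depend on $b$.

(iii) Let $X$ be a curve, $z$ a coordinate at a puncture $p$, and $N_p\in\fq$ the logarithm of the local monodromy. Then
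$$h=\exp\Bigl(\frac{\log z}{2\pi i}N_p\Bigr)h_0(z)$$
with $h_0$ holomorphic at $z=0$.
\end{sbpara}

\subsection{Main results}

Let $\fq_\C=\prod\fq^{p,q}$ be Deligne's splitting (\cite{CKS} (2.13)). It is compatible with the bracket.

\begin{sbthm}\label{main}
For a Hodge quotient $\fq$ of $\fp(X,b)$, the following are equivalent.

{\rm (a)} There are a hyperbolic curve $Y$ and a dominant morphism $f:X\to Y$ such that $f_*$ induces an isomorphism $\fq\cong\fp(Y,f(b))$.

{\rm (b)} The space $H_2(\fq)$ is zero or pure of type $(-1,-1)$, and moreover $\dim H\ge2$ and $\fq^{-1,-1}\ne0$.
\end{sbthm}

The last two conditions cannot be omitted, as $\mathbf G_m$ and elliptic curves show.

\begin{sbcor}\label{free}
Condition {\rm (a)} holds in each of the following cases.

$(1)$ $\fq$ is free of rank at least two.

$(2)$ $X$ is projective, $\dim H\ge4$, and $\fq$ has at most one defining relation.
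\end{sbcor}

Thus an abelian variety $A$ of dimension at least two is isogenous to a Jacobian if and only if $H_1(A,\Q)$ is the abelianization of a one-relator Hodge quotient for some projective variety.

\begin{sbcor}\label{schottky}
Let $\fq$ be the Malcev Lie algebra of a closed oriented surface of genus at least two. Endow it with any MHS compatible with the bracket for which $H$ has weight $-1$. Then $\fq$ is isomorphic to $\fp(Y,y)$ for a pointed projective curve if and only if there is a nonzero morphism of Lie algebras with MHS $\fp(X,b)\to\fq$ for some smooth projective $X$.
\end{sbcor}

These statements use all depths, and we do not know whether a bounded depth suffices. In one case we can determine the real MHS at a bounded depth. Call two Hodge filtrations on $\fq_\C$ {\it equivalent} if they differ by $\Ad(v)$ with $v\in Q$.

\begin{sbthm}\label{four}
Let $\fq$ be a Hodge quotient which is free nilpotent of class four on two generators of weight $-2$. Up to equivalence, $\fq_\R$ is isomorphic to the class four quotient for $\bP^1\smallsetminus\{0,1,\infty\}$. It is never split over $\R$.
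\end{sbthm}

So the period domain of the split structure receives no admissible algebraic period map with Zariski dense monodromy, although its horizontal distribution is bracket generating.

\subsection{Relation to earlier work}

\begin{sbpara}
The theorem of Castelnuovo and de Franchis, and its extensions by Catanese \cite{Ca} and Arapura \cite{Ar}, produce a map to some curve from large quotients of $\pi_1(X)$. They give no information when $X$ is already a curve, which is the essential case here. They correspond to Proposition \ref{exist} below.

The Torelli theorems of Hain \cite{Ha}, Pulte \cite{Pu} and Kaenders \cite{Kae} compare two given curves. The anabelian theorem of Mochizuki \cite{Moc}, and its analogue in non-abelian Hodge theory by Wang \cite{Wa}, describe the maps to a given curve. In Theorem \ref{main} no target curve is given, and the point is its existence.
\end{sbpara}

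\begin{sbpara}
The functions of Section 2 are single-valued iterated integrals. For punctured projective lines, their algebra and its stability under primitives are known from the work of Brown (cf.\ \cite{Br}). On general curves they are closely related to Goncharov's Hodge correlators \cite{Go}. The function $W_0$ of Section 5 is essentially the volume function of an exact curve \cite{GM}. The positivity used there is of the same kind as that of Kawazumi's invariant \cite{Kaw}.
\end{sbpara}

\section{Functions on the period domain}

In Sections 2 and 3 and in 4.1 and 4.2, we assume condition (b) of Theorem \ref{main}.

\subsection{Primitives}

\begin{sbpara}\label{struct}
The bigraded Lie algebra $\fq_\C$ has a minimal presentation with generators
$$H^{0,-1}\oplus M_0,\qquad M_0=H^{-1,0}\oplus H^{-1,-1}.$$
By (b), its relations form a subspace $\fr\subset H^{0,-1}\otimes H^{-1,0}$. They are linear in $M_0$. Let $T$ be the tensor algebra of $H^{0,-1}$ and put
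$$M=(T\otimes M_0)/T\fr=\bigoplus_{k\ge0}M_k,$$
graded by the degree in $T$. Lazard's elimination theorem (\cite{Bo} Chapter II, \S2.9) gives the following.

(i) $F^0\fq_\C$ is free on $H^{0,-1}$.

(ii) The ideal $\fq^-=\prod_{p<0}\fq^{p,q}$ is free on $M=\bigoplus_q\fq^{-1,q}$.

Put $Q^-=\exp(\fq^-)$. Then $Q^-\to D$ is an isomorphism, and $F^{-1}/F^0$ is the completion of $M$. By the conjugation property of Deligne's splitting, the conjugate $\ol F^0Q$ of $F^0Q$ lies in $Q^-$. By (i), its abelianization is $H^{-1,0}=V_0^\vee$.
\end{sbpara}

\begin{sbpara}
Let $\cF$ be the algebra of polynomial functions on $Q$ which are left $\ol F^0Q$-invariant and right $F^0Q$-invariant. It has the conjugation $P^*(k)=\ol{P(\bar k^{-1})}$.

Let $\cG$ be the $\cF$-module of polynomial maps $Q\to(F^{-1}/F^0)^\vee=M^\vee$ which are left $\ol F^0Q$-invariant and right $F^0Q$-equivariant. It contains $V=M_0^\vee$ as constant maps. Define $\nabla:\cF\to\cG$ by
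$$\la\nabla P(k),Z\ra=\frac{d}{dt}P(ke^{tZ})\Big|_{t=0}\qquad(Z\in F^{-1}).$$
\end{sbpara}

\begin{sbprop}\label{prim}
We have $\cG=\nabla\cF+V_0$. Hence, for $P\in\cF$ and $\Xi\in\cG$, there is a non-constant polynomial $R$ in one variable such that $R(P)\Xi\in\nabla\cF$.
\end{sbprop}

\begin{proof}
By \ref{struct} (ii), the ring $\cO(Q^-)$ is the graded dual of the tensor algebra of $M$. Hence $\nabla:\cO(Q^-)\to\cO(Q^-)\otimes M^\vee$ is surjective with kernel $\C$.

Given $\Xi\in\cG$, choose $P'$ with $\nabla P'=\Xi|_{Q^-}$. For $u\in\ol F^0Q$, the function $P'(uk)-P'(k)$ is killed by $\nabla$, so it is constant in $k$. As a function of $u$ it is an additive character. It is therefore the restriction of some $\omega\in V_0$. Then $P'-\omega$ is left invariant and extends to an element of $\cF$. We have $\Xi=\nabla(P'-\omega)+\omega$ on $Q^-$, hence on $Q$.

The second assertion follows because $P\Xi,P^2\Xi,\dots$ are linearly dependent in the finite-dimensional space $\cG/\nabla\cF$.
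\end{proof}

\subsection{Restriction to a curve}\label{restr}

In this subsection, $\fq$ is a Hodge quotient for a curve $Y=\ol Y\smallsetminus S$, and $N_p\ne0$ for all $p\in S$. Let $K$ be the canonical bundle of $\ol Y$.

\begin{sbpara}\label{bundle}
Pull back the $F^0Q$-torsor $Q\to D$ by $h$, descend it to $Y$, and extend it over $S$ by the maps $h_0$ of \ref{alb} (iii). Let $\cE_k$ be the holomorphic vector bundle on $\ol Y$ associated with the representation $M/M_{>k}$. Put $\cE=\varprojlim\cE_k$ and $\cE^\vee=\bigcup\cE_k^\vee$. The derivative of $h$ is a section
$$\theta\in H^0(\ol Y,\cE\otimes K(S)).$$

Lift $h$ locally to a holomorphic map to $Q$, and evaluate at $\bar h^{-1}h$. Since $\rho$ is real, each $P\in\cF$ gives a real analytic function on $Y$, and each $\Xi\in\cG$ gives a real analytic section of $\cE^\vee$ on $Y$. We denote them by the same letters. Then
$$P^*=\ol P,\qquad\la\nabla P,\theta\ra=\partial P,\qquad\la\omega,\theta\ra=\omega\quad(\omega\in V).$$
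The sections $\Xi$ span every fiber of $\cE^\vee$, because every constant map $Q^-\to M^\vee$ extends to an element of $\cG$.

If $P$ vanishes on $Y$, then $P=0$. Indeed, $P(\ol{h(y)}^{-1}h(x))$ is holomorphic in $x$ and antiholomorphic in $y$. If it vanishes on the diagonal, it vanishes identically, so $P$ vanishes on the image of $\rho$.
\end{sbpara}

\begin{sbpara}\label{log}
Near $p\in S$ we have
$$\bar h^{-1}h=\bar h_0^{-1}\exp\Bigl(\frac{\log|z|^2}{2\pi i}N_p\Bigr)h_0.$$
So each $P$ and each $\Xi$ is a polynomial in $\log|z|$ with coefficients smooth at $p$.

We have $N_p\in W_{-2}$. By horizontality, the real element $N_p$ lies in $\Ad(h_0(0))F^{-1}$. A pure Hodge structure of weight $\le-3$ has no nonzero real element in $F^{-1}$. Hence the class $[N_p]$ in $\gr^W_{-2}\fq$ is nonzero and of type $(-1,-1)$. In particular, $\theta$ has nonzero residue at $p$.

Modulo $W_{-3}$, each element of $Q$ is uniquely a product $u'\exp(-i\ell)u$ with $u'\in\ol F^0Q$, $\ell\in\fq^{-1,-1}$ and $u\in F^0Q$. The coordinates of $\ell$ belong to $\cF$. On $Y$ the map $\ell$ is real, and near $p$
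$$\ell=\pi^{-1}[N_p]\log|z|+(\text{smooth}).$$
Thus $\ell$ is a proper map from $Y$ to a finite-dimensional real vector space. It is non-constant by (b) and \ref{bundle}.
\end{sbpara}

\begin{sbpara}\label{ell}
The case $\dim V=1$ will need separate attention twice. In this case (b) implies that $H$ is the homology of an elliptic curve and that $\fr=0$. So $\ell$ is a real valued function. Moreover $S\ne\emptyset$, since otherwise the fundamental class of $Y$ would give a nonzero relation in $\bigwedge^2H$.
\end{sbpara}

\begin{sblem}\label{rank}
There are real $P_1,P_2\in\cF$ such that $dP_1\wedge dP_2$ is not identically zero on $Y$.
\end{sblem}

\begin{proof}
Assume the contrary, and let $P$ be a non-constant real coordinate of $\ell$. For $\omega\in V$, Proposition \ref{prim} gives $R(P)\omega=\partial P'$ with $R\ne0$. Where $dP\ne0$, the function $P'$ is locally a function of $P$. Hence $\omega/\partial P$ is locally constant on the level curves of $P$, wherever $R(P)\,dP\ne0$.

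If $\dim V\ge2$, a ratio of two linearly independent forms in $V$ is then constant on an arc, which is absurd. If $\dim V=1$, consider a level curve which is a small loop around a point of $S$. Here $\omega$ is holomorphic and $\partial P=(c/z+O(1))dz$ with $c\ne0$. So $\omega/\partial P$ has positive winding number on the loop, a contradiction.
\end{proof}

\begin{sbpara}\label{nu}
Fix such $P_1,P_2$. Choose a non-constant polynomial $R$ and $P_3\in\cF$ with $R(P_1)\nabla P_2=\nabla P_3$. Put
$$\nu=R(P_1)\,dP_2-dP_3.$$
This is a real analytic form of type $(0,1)$. It is nonzero on a dense open set, because $d\nu=R'(P_1)\,dP_1\wedge dP_2$.
\end{sbpara}

\begin{sblem}\label{conj}
Let $P\in\cF$ and $\omega\in V$. There are $\Phi\in\cF$ and $\omega'\in V_0$ such that, on $Y$,
$$\db\Phi=P\bar\omega-\bar\omega',\qquad\db(\nabla\Phi)=\bar\omega\otimes\nabla P.$$
\end{sblem}

\begin{proof}
By Proposition \ref{prim}, we can write $P^*\omega=\nabla(\Phi^*)+\omega'$. Conjugating, we get the identity on $Q$
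$$\frac{d}{dt}\Phi(e^{-tZ'}k)\Big|_{t=0}=P(k)\,\bar\omega(Z')-\bar\omega'(Z')\qquad(Z'\in\ol F^{-1}).$$
For $k=\bar h^{-1}h$, we have $\db k=-(\bar h^{-1}d\bar h)k$, and $\bar h^{-1}d\bar h$ has values in $\ol F^{-1}$. This gives the first formula. For the second, first apply to the identity the left invariant vector field of $Z\in F^{-1}$. It commutes with the derivative on the left side and kills the constant $\bar\omega'(Z')$.
\end{proof}

\section{Construction of the curve}

\subsection{Models}

\begin{sbpara}
A {\it model} is a dominant morphism $f:X\to Y$ to a smooth curve such that $\fp(X,b)\to\fq$ factors through $\fp(Y,f(b))$, with $N_p\ne0$ at every puncture of $Y$. Since $f_*$ is surjective, $\fq$ is then a Hodge quotient for $Y$, and \ref{restr} applies.
\end{sbpara}

\begin{sblem}\label{extend}
Let $f:X^\circ\to Y^\circ$ be a dominant morphism from a dense open subset of $X$ to a smooth curve. If $\fp(X^\circ)\to\fq$ factors through $\fp(Y^\circ)$, then $f$ extends to a model.
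\end{sblem}

\begin{proof}
Let $Y$ be obtained from $Y^\circ$ by filling in the punctures with $N_p=0$. By blowing up smooth centers, we get $X'\to X$ such that $f$ extends to $X'\to\ol Y$.

Suppose that a divisor of $X'$ maps to a puncture $p$ of $Y$. A small loop around it is trivial in $\pi_1(X')$, and maps to a positive power of the loop around $p$. This contradicts $N_p\ne0$. Hence $X'$ maps to $Y$. Since $\fq\ne0$, we have $Y\ne\bP^1$. The fibers of $X'\to X$ are connected by chains of rational curves, so the map descends to $X$.
\end{proof}

\begin{sbprop}\label{exist}
A model exists.
\end{sbprop}

\begin{proof}
Regard $h$ as a map to $Q^-$. The form $h^{-1}dh$ has values in $\prod_q\fq^{-1,q}$. The component with $p=-2$ of the Maurer--Cartan equation gives $[h^{-1}dh,h^{-1}dh]=0$. By \ref{struct} (ii), $dh$ has rank at most one.

Let $a:X\to A$ be the map to a semi-abelian quotient of the Albanese variety with $H_1(A,\Q)=H$. It is non-constant and factors locally through $h$. Hence its image is a curve, and $h$ is locally constant along its general fibers. Pass to the Stein factorization and shrink. We obtain a topological fibration $X^\circ\to Y^\circ$ over a curve, with connected fibers, along which $h$ is locally constant.

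The fundamental group of a fiber fixes a point of $D$. The group $\exp(\fq_\R)$ acts freely on $D$, because an MHS of negative weights has no nonzero real element in $F^0$. So $\rho$ is trivial on the fibers, and Lemma \ref{extend} applies.
\end{proof}

\subsection{Symmetries}

A {\it symmetry} of a model $Y$ is a real analytic map $\psi$ from a nonempty connected open subset of $Y$ to $Y$ such that $P\circ\psi=P$ for all $P\in\cF$.

\begin{sblem}\label{sym}
Every symmetry is holomorphic and fixes each $\omega\in V$. There is a non-constant rational function on $Y$ fixed by all symmetries.
\end{sblem}

\begin{proof}
We have $\psi^*\nu=\nu$. As $\nu$ has type $(0,1)$ and is generically nonzero, $\psi$ is holomorphic. Hence it fixes $\partial P'$ for every $P'\in\cF$. By Proposition \ref{prim} it fixes $R(P_1)\omega$ for some $R\ne0$, and so it fixes $\omega$.

If $\dim V\ge2$, a ratio of two forms in $V$ is the required function. Otherwise, let $a:\ol Y\to A$ be the map to the elliptic curve of \ref{ell}. Then $a\circ\psi=a+e$ for some $e\in A$. So the graph of $\psi$ lies in an irreducible algebraic curve in $\ol Y\times\ol Y$. On this curve the two pullbacks of $\ell$ agree, by analytic continuation. Since $\ell$ is unbounded exactly at $S$, translation by $e$ preserves the nonempty finite set $a(S)$. Thus $de=0$, where $d$ is the cardinality of $a(S)$. The pullback by $d\cdot a$ of a non-constant function on $A$ is as required.
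\end{proof}

\begin{sbprop}\label{minimal}
There is a model whose only symmetries are the inclusions of open subsets.
\end{sbprop}

\begin{proof}
Take a model $Y_1$ and a function $t$ as in Lemma \ref{sym}. Choose an affine open $B\subset\bP^1$ such that $Y_1^\circ=t^{-1}(B)$ lies in $Y_1$ and is finite \'etale over $B$. Each point of $Y_1^\circ\times_BY_1^\circ$ defines a germ of a holomorphic map. The points at which this germ is a symmetry form an open and closed equivalence relation. Its quotient is an intermediate covering $g:Y_1^\circ\to Y_2^\circ$. The forms in $V$ and the map $\ell$ descend to $Y_2^\circ$.

Let $\fk$ be the kernel of $\fp(Y_1^\circ)\to\fp(Y_2^\circ)$. We claim that $\fk$ maps to zero in $\fq$. Since $\fp(Y_2^\circ)$ is free,
$$\fk/[\fp(Y_1^\circ),\fk]=\ker\bigl(H_1(Y_1^\circ,\Q)\to H_1(Y_2^\circ,\Q)\bigr).$$
Hence the ideal $\gr^W\fk$ is generated by the following elements.

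(i) The elements of $\ker(H_1(\ol Y_1)\to H_1(\ol Y_2))$, in weight $-1$.

(ii) The elements $\gamma_p/e_p-\gamma_{p'}/e_{p'}$, in weight $-2$. Here $p,p'$ are punctures of $Y_1^\circ$ with the same image, $\gamma_p$ is the class of a loop around $p$, and $e_p$ is the ramification index.

The first map to zero in $\gr^W\fq$ because $V_0$ descends. The second map to zero by \ref{log}, because $\ell$ descends. The claim follows by strictness.

By Lemma \ref{extend}, we obtain a model $Y_2$. Near a general point, a symmetry of $Y_2$ lifts to a symmetry of $Y_1$. The lift commutes with $g$ by construction. So the symmetry is an inclusion.
\end{proof}

\section{A vanishing theorem}

In 4.1 and 4.2, $Y$ is a model as in Proposition \ref{minimal}.

\subsection{Localization}

The next lemma turns integral identities on $\cF$ into pointwise ones.

\begin{sblem}\label{local}
There is a coordinate disc $U\subset Y$ with the following property. Let $v$ be a continuous $2$-form on $Y$ with values in $\cE$, and let $\mu$ be a locally integrable $2$-form. Assume that their coefficients are $O(|z|^{-1})$ at $S$, and that
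$$\Lambda(P):=\int_Y\bigl(\la\nabla P,v\ra+P\mu\bigr)=0\qquad\text{for all }P\in\cF.$$

$(1)$ At each point of $U$, the value of $\la\nabla P,v\ra$ depends only on the value of $dP$.

$(2)$ If $v=0$, then $\mu=0$ almost everywhere on $U$.
\end{sblem}

\begin{proof}
{\it Step 1.} Let $E$ be the set of pairs $x\ne x'$ in $Y$ which are not separated by $\cF$. The elements of $\cF$ extend holomorphically to a common complexification (\ref{bundle}). So $E$ is real analytic in the complement of the diagonal, and is a countable union of real analytic submanifolds. If its first projection had positive measure, Sard's theorem would give a real analytic local section of this projection. This would be a symmetry other than an inclusion. Hence there is a point $x$ which $\cF$ separates from all other points, and at which $dP_1\wedge dP_2\ne0$.

Choose a sequence of real functions spanning $\cF$, beginning with $P_1$, $P_2$ and the coordinates of $\ell$. Let $\Pi_m:Y\to\R^m$ be given by its first $m$ terms. For large $m$, this map is proper, and it is an embedding on a fixed neighborhood of $x$. The sets $\Pi_m^{-1}\Pi_m(x)\smallsetminus\{x\}$ are compact and decreasing, with empty intersection. So one of them is empty. By properness, there is then a disc $U$ around $x$ such that, for all large $m$, the set $\Pi_m(U)$ is disjoint from the closed set $\Pi_m(Y\smallsetminus U)$. We may assume that $(P_1,P_2)$ is a coordinate system on $U$.

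{\it Step 2.} For a smooth function $G$ on $\R^m$, define $\nabla(G\circ\Pi_m)$ by the chain rule. Let $\Lambda(G)$ be the resulting integral. We claim that $\Lambda(G)=0$ if $m$ is large and $G$ has compact support.

For $P\in\cF$, the function $\tau\mapsto\Lambda(e^{i\la\tau,\ell\ra}P)$ is holomorphic in a tube $|\mathrm{Im}\,\tau|<\varepsilon$, by \ref{log} and the growth assumption. All its derivatives at $0$ vanish, so it is zero. By Fourier inversion, $\Lambda(\chi(\ell)P)=0$ for every smooth $\chi$ with compact support. Take $\chi(\ell)=1$ near the support of $G$. The support of $\chi(\ell)$ in $Y$ is compact, and on its image $G$ is a $C^1$-limit of polynomials. The claim follows.

{\it Step 3.} By Step 1, every smooth function with compact support in $U$ is of the form $\chi\circ\Pi_m$ on all of $Y$. We can take $\chi$ with compact support contained in any given neighborhood of $\Pi_m(U)$. This proves (2).

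For (1), let $P$ be one of the first $m$ terms of the sequence, and write $P=g(P_1,P_2)$ on $U$. Apply Step 2 to the function $\chi\cdot(P-g(P_1,P_2))$ on $\R^m$. It vanishes on $\Pi_m(Y)$. Writing $g_1,g_2$ for the partial derivatives of $g$, we get
$$\int_U\chi\,\la\nabla P-g_1\nabla P_1-g_2\nabla P_2,\;v\ra=0.$$
As $\chi$ is arbitrary, $\la\nabla P,v\ra=g_1\la\nabla P_1,v\ra+g_2\la\nabla P_2,v\ra$ on $U$.
\end{proof}

\subsection{The conormal bundle}

Fix a nonzero $\omega\in V$. In the applications of Stokes' theorem below, there is no boundary term at $S$. This is because the $1$-forms involved have coefficients bounded by powers of $|\log|z||$.

\begin{sbprop}\label{imm}
The section $\theta$ of $\cE\otimes K(S)$ vanishes nowhere.
\end{sbprop}

\begin{proof}
At $S$ this was seen in \ref{log}. Suppose that $\theta(x)=0$ with $x\in Y$. Then $\partial\Phi(x)=0$ for all $\Phi\in\cF$.

Let $z$ be a coordinate at $x$. Let $\xi$ be a meromorphic form on $\ol Y$ whose only polar part is $dz/z^2$ at $x$. After adding a holomorphic form, we may assume that the principal value of $\int\bar\lambda\wedge\xi$ is zero for all holomorphic forms $\lambda$ on $\ol Y$. For $P$ and $\Phi$ as in Lemma \ref{conj}, Stokes' theorem gives
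$$\mathrm{p.v.}\int P\,\bar\omega\wedge\xi=\mathrm{p.v.}\int d(\Phi\xi)=-2\pi i\,\frac{\partial\Phi}{\partial z}(x)=0.$$
Choose a nonzero $P_0\in\cF$ vanishing at $x$. The form $\mu=P_0\,\bar\omega\wedge\xi$ is locally integrable, and $\int P\mu=0$ for all $P$. This contradicts Lemma \ref{local} (2).
\end{proof}

\begin{sbpara}\label{seq}
Hence, for all large $k$, the section $\theta$ makes $K(S)^{-1}$ a subbundle of $\cE_k$. Let $\cN_k$ be the quotient and put $\cN^\vee=\bigcup\cN_k^\vee$. This is the conormal bundle of the curve inside the horizontal distribution. We have an exact sequence
$$0\to\cN^\vee\to\cE^\vee\overset{\theta}\to K(S)\to0.$$
\end{sbpara}

\begin{sbthm}\label{vanish}
$H^1(\ol Y,\cN^\vee)=0$.
\end{sbthm}

\begin{proof}
By Serre duality, a linear form on this space is a compatible system $\zeta$ of holomorphic sections of the bundles $K\otimes\cN_k$. We show that $\zeta=0$.

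Choose a smooth retraction $\cE_k\to K(S)^{-1}$ for one $k$. It determines a smooth lift $\tilde\zeta$ of $\zeta$ to $K\otimes\cE$. Then $\db\tilde\zeta=\beta\wedge\theta$, where $\beta$ is a smooth $(0,1)$-form on $\ol Y$ with values in $\cO(-S)\subset\cO$. Write $\beta=\db u+\bar\lambda$, with $u$ a smooth function and $\lambda$ a holomorphic form on $\ol Y$.

Let $P\in\cF$, and take $\Phi,\omega'$ as in Lemma \ref{conj}. Stokes' theorem, applied to $\la\nabla\Phi,\tilde\zeta\ra$ and to $\Phi\,(du+\bar\lambda)$, gives
$$\int\bar\omega\wedge\la\nabla P,\tilde\zeta\ra+\int\beta\wedge\partial\Phi=0,\qquad
\int\beta\wedge\partial\Phi+\int\partial u\wedge\db\Phi=0.$$
We have $\db\Phi=P\bar\omega-\bar\omega'$ and $\int\partial u\wedge\bar\omega'=0$. Hence
$$\int\bar\omega\wedge\bigl(\la\nabla P,\tilde\zeta\ra+P\,\partial u\bigr)=0\qquad\text{for all }P\in\cF.$$

Apply Lemma \ref{local} (1). Let $z$ be a coordinate on $U$, and shrink $U$ so that $\omega$ and $\nu$ have no zeros on it. There are continuous functions $a,a'$ on $U$ such that the section $Z=(\tilde\zeta-a\theta)/dz$ of $\cE$ satisfies
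$$\la\nabla P,Z\ra=a'\,\frac{\partial P}{\partial\bar z}\qquad\text{for all }P\in\cF.$$
Pairing the identity $R(P_1)\nabla P_2=\nabla P_3$ of \ref{nu} with $Z$, we get $a'\nu=0$. So $a'=0$, and $Z$ is annihilated by $\nabla\cF$.

By Proposition \ref{prim}, each $\Xi\in\cG$ has a generically nonzero multiple in $\nabla\cF$. Hence $\la\Xi,Z\ra=0$ by continuity. These sections span the fibers of $\cE^\vee$, so $Z=0$. Thus $\zeta$ vanishes on $U$, and therefore everywhere.
\end{proof}

\subsection{Proofs of the main results}

\begin{sbpara}
We prove Theorem \ref{main}. The standard presentations of surface groups show that (a) implies (b). Assume (b), and let $Y$ be as in Proposition \ref{minimal}.

The quotient $\cE_k^\vee/\cE_{k-1}^\vee$ is the trivial bundle with fiber $M_k^\vee$. Up to sign, the class of the abelianization of the torsor in \ref{bundle} is the natural injection
$$(H^{0,-1})^\vee=H_\C^\vee/F^1\longrightarrow H^1(Y,\C)/F^1=H^1(\ol Y,\cO).$$
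So, for $k\ge1$, the connecting map
$$M_k^\vee\longrightarrow H^1(\ol Y,\cO)\otimes M_{k-1}^\vee$$
is obtained from this injection and the transpose of the surjection $H^{0,-1}\otimes M_{k-1}\to M_k$. It is therefore injective. Looking at the leading term of a global section, we find
$$H^0(\cE^\vee)=M_0^\vee=V,\qquad H^0(\cE^\vee/\cE_0^\vee)=M_1^\vee.$$

By \ref{seq} and Theorem \ref{vanish}, the map $V\to H^0(\ol Y,K(S))$ is surjective. Since $H^1(Y,\C)=F^1+\ol F^1$, the map $H_1(Y,\Q)\to H$ is an isomorphism.

For the same reason, $H^1(\cE^\vee)\to H^1(K(S))$ is injective. The source contains $(H^1(\ol Y,\cO)\otimes M_0^\vee)/M_1^\vee$. This space is $\fr^\vee$, because $M_1=(H^{0,-1}\otimes M_0)/\fr$. Thus $\fr=0$ if $S\ne\emptyset$, and $\dim\fr\le1$ if $S=\emptyset$. In the second case, $\fr$ contains the relation given by the fundamental class of $Y$.

In both cases $\gr^W\fp(Y)$ and $\gr^W\fq$ have the same presentation. Hence $\fp(Y,f(b))\to\fq$ is an isomorphism. The curve $Y$ is hyperbolic by the last two conditions in (b). \qed
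\end{sbpara}

\begin{sbpara}
We prove the corollaries. In case (1) of Corollary \ref{free}, condition (b) is clear.

Let $X$ be projective, and let $\fp(X,b)\to\fq$ be a nonzero morphism, where $H$ has weight $-1$. Choose a smooth curve $C\subset X$ with $\pi_1(C)\to\pi_1(X)$ surjective. Let $H'\subset H$ be the image of $H_1(C,\Q)$; it is nonzero by strictness. The fundamental class of $C$ gives an element of $\bigwedge^2H'$ of type $(-1,-1)$ which is a relation in $\gr^W\fq$. It is nonzero by Riemann's bilinear relations.

In case (2), this element accounts for all of $H_2(\fq)$. If $\dim H=2g$, then $\dim\fq^{-1,-1}=g^2-1>0$. So (b) holds.

In Corollary \ref{schottky}, the only quadratic relation of $\fq$ is non-degenerate. Hence $H'=H$, the morphism is surjective, and case (2) applies. \qed
\end{sbpara}

\section{Example: two generators in depth four}

We prove Theorem \ref{four}. This section is independent of Sections 2--4.

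\subsection{Invariants of the real structure}

\begin{sbpara}
Put $\fq_k=\fq^{-k,-k}$. Choose a basis $X_1,X_2$ of $\fq_1$ which maps into $iH_\R$. Let $\la\ ,\ \ra$ be the alternating form with $\la X_1,X_2\ra=1$. The commutator algebra is abelian. For $k=0,1,2$, we identify $\fq_{k+2}$ with $\Sym^k\fq_1$ through the adjoint action on $[X_1,X_2]$.

Let $c$ be the complex conjugation of $\fq_\C$. Let $c_0$ be the antilinear automorphism with $c_0X_j=-X_j$. Then $\sigma=cc_0$ is a unipotent automorphism with $c_0\sigma c_0=\sigma^{-1}$. The MHS is split over $\R$ exactly when $\sigma=1$.

Passing to an equivalent filtration amounts to replacing $c$ by $\Ad(v^{-1}c(v))\,c$, and $h$ by $v^{-1}h$. The part of degree one of $\sigma$ has real coefficients in the $X_j$, and every derivation of degree one is inner. So we may assume that
$$\sigma=1+\delta_2+\delta_3,$$
where $\delta_k$ is a derivation of degree $k$. The coefficients of $\delta_3$ are real.
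\end{sbpara}

\begin{sbpara}
For $Z\in\fq_1$ and $k=2,3$, let $\kappa_k(Z)$ be the value of $\delta_k(Z)\in\Sym^{k-1}\fq_1$ at the linear form $\la Z,\ \ra$. Then $\kappa_k$ is a binary form of degree $k$. It vanishes at $Z\ne0$ if and only if $Z$ divides $\delta_k(Z)$.

The map $\delta_k\mapsto\kappa_k$ is a surjection from a space of dimension $2k$ to one of dimension $k+1$. Its kernel is therefore the $(k-1)$-dimensional space of inner derivations.
\end{sbpara}

\subsection{An inequality}

\begin{sbprop}\label{cubic}
We have $\kappa_2=0$. The cubic form $\kappa_3$ is nonzero and has three distinct real roots.
\end{sbprop}

\begin{proof}
By the Lefschetz theorem, we may assume that $X$ is a curve. Fill in the punctures with $N_p=0$. Here $F^0=0$ and $F^{-1}=\fq_1$. So $h^{-1}dh=\omega_1X_1+\omega_2X_2$, where $\omega_1,\omega_2$ is a basis of $V$ with imaginary periods. The residues $R_p$ of this form have real coefficients and sum zero. They span $\fq_1$, since $V_0=0$.

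Write the single-valued map $L=c(h)^{-1}h$ as $e^We^A$. Here $A\in\fq_1$ has real coefficients, and $W=W_0+W_1+W_2$ with $W_k\in\Sym^k\fq_1$. Put $\eta=\la A,\partial A\ra$. Expanding $L^{-1}\partial L=h^{-1}dh$ in degrees $1,2,3$ gives
$$\partial A=h^{-1}dh,\qquad\partial W_0=\tfrac12\eta,\qquad\partial W_1=\tfrac13A\eta.$$
Hence $d\la W_1,\db A\ra=\frac13\eta\wedge\bar\eta$. The form $\eta$ is nonzero, since $\omega_1/\omega_2$ is not real valued.

By \ref{alb} (iii), near a puncture $p$ we have
$$L=L_p\exp(R_p\log|z|^2)+O(|z|^{1/2}),\qquad L_p=c(h_0(0))^{-1}h_0(0).$$
The reality of $N_p$ gives $\Ad(L_p)R_p=\sigma R_p$. Write $L_p=e^{W(p)}e^{A_p}$. In degree two this equation says that $A_p$ is a multiple of $R_p$. Hence $W$ tends to $W(p)$ at $p$, and $\eta$ is square integrable. In degrees three and four, the equation says
$$\delta_2(R_p)=-R_p\,W_0(p),\qquad\delta_3(R_p)=-R_p\,W_1(p).$$
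So $\kappa_2$ and $\kappa_3$ vanish at every $R_p$, and $W_1(p)$ depends only on the line $\C R_p$. Stokes' theorem now gives
$$\sum_p\la R_p,W_1(p)\ra=\frac{i}{6\pi}\int_X\eta\wedge\bar\eta>0.$$

If $\delta_3$ were inner, $W_1(p)$ would be independent of $p$, and the sum would vanish. If the $R_p$ lay on only two lines, the residues on each line would add up to zero, and the sum would vanish again. So $\kappa_3\ne0$, and both forms vanish on three distinct real lines.
\end{proof}

\begin{sbpara}
We finish the proof of Theorem \ref{four}. Since $\kappa_3\ne0$, the MHS is not split.

The group $\mathrm{GL}_2(\R)$ acts by graded automorphisms commuting with $c_0$. It is transitive on triples of distinct real lines, and a scalar $t$ multiplies $\delta_3$ by $t^3$. By Proposition \ref{cubic}, we can therefore identify any two Hodge quotients of this shape so that their forms $\kappa_2$ and $\kappa_3$ agree. Their conjugations are then related by $c'=\Ad(u)c$ for some $u\in Q$. From $c'^2=1$ we get $\Ad(c(u))=\Ad(u)^{-1}$. Hence $c'=\Ad(v^{-1}c(v))c$ with $v=u^{-1/2}$, and the two structures are equivalent. The class four quotient for $\bP^1\smallsetminus\{0,1,\infty\}$ is one of them. \qed

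For that curve, $\kappa_3$ records the extension class given by $\zeta(3)$ (\cite{De}).
\end{sbpara}

\end{document}
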